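\documentclass[11pt]{article}

\usepackage[letterpaper,left=1.25in,right=1.25in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]

\title{A Short Proof of the \texorpdfstring{$t\log t$}{t log t} Bound for
  \texorpdfstring{$k$}{k}-Connected Subgraphs in Dense
  \texorpdfstring{$K_t$}{Kt}-Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sharpening a theorem of Delcourt and Postle, Lin showed that for $k\geq t\geq3$,
a $K_t$-minor-free graph whose density is a large enough multiple of $k$ has a
$k$-connected subgraph on $O(t\log t)$ vertices. We give a short proof: split
the graph greedily into connected sets, contract a random half of them, and
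count edges. The only result used without proof is Mader's theorem on highly
connected subgraphs. The argument shows that density $4k+12t$ already forces a
$k$-connected subgraph on at most $72t\log t$ vertices.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have no loops or parallel edges. A nonempty
graph $G$ with $v(G)$ vertices and $e(G)$ edges has \emph{density}
$d(G):=e(G)/v(G)$. A graph is \emph{$K_t$-minor-free} if the complete graph
$K_t$ is not one of its minors.

The Linear Hadwiger Conjecture of Reed and Seymour~\cite{reed-seymour} says
that $O(t)$ colors suffice for $K_t$-minor-free graphs. It was recently proved
by Norin and Steiner; see~\cite{postle-wood} for an account. Their proof uses
the reduction to small graphs of Delcourt and Postle~\cite{delcourt-postle},
which in turn depends on finding small, highly connected subgraphs in dense
$K_t$-minor-free graphs. The subgraphs found
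in~\cite[Theorem~2.3]{delcourt-postle} have $O(t\log^3t)$ vertices.
Lin~\cite{lin} removed two logarithmic factors, and showed that the resulting
order of magnitude is optimal for $k=t$.

\begin{theorem}[Lin~{\cite[Theorem~1.4]{lin}}]\label{thm:lin}
For some absolute integer constant $C\geq1$ and all integers $k\geq t\geq3$,
each $K_t$-minor-free graph $G$ with $d(G)\geq Ck$ has a nonempty $k$-connected
subgraph $H$ with $v(H)\leq C^2t\log t$.
\end{theorem}

Lin's proof refines that of Delcourt and Postle. It first contracts a maximal
family of connected sets of large degree sum, subject to a budget on the edges
lost. The bipartite bound of Norin and Postle~\cite{norin-postle} and the
density bound of Kostochka~\cite{kostochka} and Thomason~\cite{thomason} then
allow the vertices with many contracted neighbors to be set aside. Next, a
dense core is extracted from the rest. Finally, a second maximal connected set
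is grown inside the core, and its neighborhood is shown to be dense. Postle and
Wood~\cite[Section~8.1]{postle-wood} also obtain small dense subgraphs by
contracting connected sets, with explicit constants. By a different route, Wang
and Yang~\cite{wang-yang} proved a general theorem on dense minors which,
together with the Kostochka--Thomason bound and Mader's connectivity theorem,
implies Theorem~\ref{thm:lin}. Their proof relies on extracting an expander and
on random walk estimates.

We keep two ideas from~\cite{delcourt-postle,lin}. The small subgraph is found
in the neighborhood of a maximal connected set, and a bipartite bound is
applied between contracted and uncontracted vertices. The difference is that we
contract nothing while the connected sets are being chosen. We simply delete
them one after another until the graph is exhausted. Each neighborhood that
appears is then either empty or of large minimum degree, and it remains to see
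that one of the nonempty ones is small. For this we contract a random half of
the sets and apply the bipartite bound once. No exceptional vertices, dense
core, or second maximal choice are needed. Moreover, a linear form of the
bipartite bound suffices, and we prove it directly, so neither the Norin--Postle
theorem nor the Kostochka--Thomason theorem is used.

The outcome is the following statement, in which only an additive $O(t)$ is
lost in passing from density to minimum degree.

\begin{theorem}\label{thm:main}
Let $t\geq3$ and $a\geq1$ be integers, and let $G$ be a $K_t$-minor-free graph
with $d(G)\geq a+12t$. Then $G$ has a nonempty induced subgraph $F$ of minimum
degree at least $a$ with
\[
  v(F)\leq72t\log t.
\]
\end{theorem}

Theorem~\ref{thm:main} gives Theorem~\ref{thm:lin} with $C=16$; the constant
in~\cite{lin} is at least $30300$. Both theorems are proved in
Section~\ref{sec:proof}. Section~\ref{sec:large-k} shows that the same argument
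recovers the finer dependence on $k$ that is implicit in Lin's proof.

\section{Preliminaries}

We write $\log$ for the natural logarithm and $[m]$ for $\{1,\ldots,m\}$. Let
$G$ be a graph and $U\subseteq V(G)$. Then $G[U]$ is the subgraph induced by
$U$, and $G-U$ is the graph obtained by deleting $U$. We call $U$
\emph{connected} if it is nonempty and $G[U]$ is connected. The
\emph{neighborhood} $N_G(U)$ consists of the vertices outside $U$ that have a
neighbor in $U$. Degree and minimum degree are denoted by $\deg_G$ and
$\delta(G)$.

The one result that we quote is the following; see
also~\cite[Theorem~1.4.3]{diestel}.

\begin{theorem}[Mader~\cite{mader72}]\label{thm:mader}
For every integer $k\geq1$, a nonempty graph of average degree at least $4k$
has a nonempty $k$-connected subgraph.
\end{theorem}

Our connected sets come from a version of another classical argument of
Mader~\cite{mader67}.

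\begin{lemma}\label{lem:grow}
Let $a\geq1$ be an integer. Every nonempty graph $G$ has a connected set $U$
such that
\begin{equation}\label{eq:grow}
  e(G)-e(G-U)\leq|N_G(U)|+a|U|
\end{equation}
and each vertex of $N_G(U)$ has at least $a$ neighbors in $N_G(U)$.
\end{lemma}

\begin{proof}
Single vertices satisfy~\eqref{eq:grow}, so we may take a maximal connected set
$U$ that satisfies it. Let $z\in N_G(U)$ have $j$ neighbors in $N_G(U)$ and
$\ell$ neighbors outside $U\cup N_G(U)$. Adding $z$ to $U$ keeps the set
connected, increases the left side of~\eqref{eq:grow} by $j+\ell$, and increases
the right side by $\ell-1+a$. By maximality, $j+\ell>\ell-1+a$, so $j\geq a$.
\end{proof}

The next fact is a special case of a theorem of Duchet and
Meyniel~\cite{duchet-meyniel}. We include the usual proof.

\begin{lemma}\label{lem:triple}
Let $t\geq1$ be an integer. A graph with $3t$ vertices and no independent set
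of size three has a $K_t$ minor.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=1$ being trivial. If there is an induced
path $uvw$, then every other vertex is adjacent to $u$ or $w$; contract the
path and apply induction to the remaining $3(t-1)$ vertices. Otherwise all
components are complete. There are at most two of them, so one contains $K_t$.
\end{proof}

Up to constants, the last lemma follows from the bipartite bound of Norin and
Postle~\cite[Theorem~3.2]{norin-postle}. Its proof follows theirs in using a
minimal counterexample and a random contraction. We identify three vertices
where they identify two, and this removes the need for a prior bound on the
density.

\begin{lemma}\label{lem:bipartite}
Let $t\geq3$ be an integer and $q:=18t\log t$. If $B$ is a $K_t$-minor-free
bipartite graph with parts $X$ and $Y$, then
\[
  e(B)\leq q|X|+3t|Y|.
\]
\end{lemma}

\begin{proof}
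Take a counterexample with $v(B)+e(B)$ minimum. Since $q\geq3t$, we may assume
that $|X|\leq|Y|$, as otherwise exchanging the parts only lowers the bound.
Minimality, applied after deleting an edge, gives
$e(B)-1\leq q|X|+3t|Y|\leq(q+3t)|Y|$. So some $y\in Y$ has
$\deg_B(y)\leq q+3t+1$. Minimality, applied after deleting $y$, gives
$\deg_B(y)>3t$. Fix a set $Z$ of $3t$ neighbors of $y$.

For a three-element set $T\subseteq Z$, let $c(T)$ count the vertices of $Y$,
including $y$, with at least two neighbors in $T$. Deleting $y$ and identifying
the vertices of $T$ produces a bipartite graph $B'$ with parts of sizes $|X|-2$
and $|Y|-1$. It is a minor of $B$ because $T\cup\{y\}$ is connected. By
minimality,
\[
  2q+3t<e(B)-e(B')\leq\deg_B(y)+2\bigl(c(T)-1\bigr),
\]
and hence $c(T)>q/2$.

Now contract each vertex of $Y$ that has a neighbor in $Z$ into one such
neighbor, chosen uniformly and independently at random. Let $J$ be the
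resulting minor on the vertex set $Z$. Each vertex counted by $c(T)$ is
contracted into a vertex of $T$ with probability at least $2/(3t)$, and then it
creates an edge inside $T$. Thus $T$ is independent in $J$ with probability at
most
\[
  \left(1-\frac{2}{3t}\right)^{q/2}\leq\exp\left(-\frac{q}{3t}\right)=t^{-6}.
\]
There are fewer than $(3t)^3\leq t^6$ sets $T$, so for some outcome none of
them is independent. By Lemma~\ref{lem:triple}, $J$ then has a $K_t$ minor, and
so does $B$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n:=v(G)$, $q:=18t\log t$, and $G_1:=G$. As long as $G_i$ is nonempty, let
$U_i$ be a set given by Lemma~\ref{lem:grow} for $G_i$, and put
\[
  N_i:=N_{G_i}(U_i),\qquad G_{i+1}:=G_i-U_i.
\]
This partitions $V(G)$ into connected sets $U_1,\ldots,U_m$. Let
$I:=\{i\in[m]:N_i\neq\varnothing\}$ and $s:=\sum_{i\in I}|N_i|$. We have
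$\delta(G[N_i])\geq a$ for every $i\in I$, so it suffices to find $i\in I$ with
$|N_i|\leq4q$.

Summing~\eqref{eq:grow} over all steps gives $e(G)\leq s+an$. Since
$e(G)\geq(a+12t)n$, it follows that
\begin{equation}\label{eq:lower}
  s\geq12tn.
\end{equation}
In particular, $I\neq\varnothing$.

\begin{claim}\label{clm:upper}
$s\leq2q|I|+6tn$.
\end{claim}

\begin{proof}
Color each of the sets $U_1,\ldots,U_m$ red or blue, uniformly and
independently at random. Let $X$ be the set of $i\in I$ such that $U_i$ is red,
and let $Y$ be the union of the blue sets. Form a bipartite graph $B$ with
parts $X$ and $Y$ by joining $i\in X$ to $v\in Y$ whenever $v\in N_i$.
Contracting each red set to a vertex shows that $B$ is a minor of $G$. Hence
$e(B)\leq q|X|+3t|Y|$ by Lemma~\ref{lem:bipartite}.

A vertex $v\in N_i$ lies in a set other than $U_i$, so $iv$ is an edge of $B$
with probability $1/4$. Taking expectations, we obtain
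\[
  \frac s4\leq q\cdot\frac{|I|}{2}+3t\cdot\frac n2.\qedhere
\]
\end{proof}

By Claim~\ref{clm:upper} and~\eqref{eq:lower}, we have $s\leq2q|I|+s/2$, that
is, $s\leq4q|I|$. Thus some $i\in I$ has $|N_i|\leq4q=72t\log t$, and we take
$F:=G[N_i]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Let $C:=16$. Then $d(G)\geq16k\geq4k+12t$, so Theorem~\ref{thm:main} with
$a=4k$ gives a nonempty subgraph $F$ with $\delta(F)\geq4k$ and
$v(F)\leq72t\log t\leq C^2t\log t$. By Theorem~\ref{thm:mader}, $F$ has a
nonempty $k$-connected subgraph $H$.
\end{proof}

\section{A refinement for large \texorpdfstring{$k$}{k}}\label{sec:large-k}

Although it is not part of Theorem~\ref{thm:lin}, the bound
$v(H)=O(t^2\log t/k)$ can be read off from the proof in~\cite{lin}. Our
argument gives this as well if one quotes the full Norin--Postle
theorem~\cite[Theorem~3.2]{norin-postle}. That theorem provides an absolute
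constant $C_0$ such that, for $t\geq3$, every $K_t$-minor-free bipartite graph
$B$ with parts $X$ and $Y$ satisfies
\[
  e(B)\leq C_0t\sqrt{\log t}\sqrt{|X||Y|}+(t-2)(|X|+|Y|).
\]
For $k\geq t$, the inequality of arithmetic and geometric means turns this into
\[
  e(B)\leq q'|X|+2k|Y|,\qquad\text{where }q':=\frac{C_0^2t^2\log t}{4k}+t.
\]
Suppose that $G$ is $K_t$-minor-free and $d(G)\geq16k$. Run the proof of
Theorem~\ref{thm:main} with $a=8k$, using this estimate in place of
Lemma~\ref{lem:bipartite}. The two inequalities for $s$ become $s\geq8kn$ and
$s\leq2q'|I|+4kn$, so we find a nonempty subgraph $F$ with $\delta(F)\geq8k$
and $v(F)\leq4q'$. Since $v(F)>8k\geq8t$,
\[
  v(F)\leq2\bigl(v(F)-4t\bigr)\leq\frac{2C_0^2t^2\log t}{k},
\]
and Theorem~\ref{thm:mader} again gives a $k$-connected subgraph of $F$.

\end{document}
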